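\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
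\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hg}{Hg}

\title{A short proof of the torsion bound for abelian varieties of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an abelian variety $A$ over a number field $K$, let $\gamma(A)$ be the best exponent in the polynomial bound for $|A(L)_{\tors}|$ in terms of $[L:K]$. We give a short proof of Cantoral Farf\'an's formula for $\gamma(A)$ when the simple factors of $A$ are of type I, II or III and fully of Lefschetz type. We replace the Galois group by a single lattice in the Lie algebra of the Mumford--Tate group, after which the main estimate is linear algebra over $\Z$. The argument does not depend on the Albert type, so it also reproves the theorem of Le Fourn, Lombardo and Zywina for all abelian varieties satisfying the Mumford--Tate Conjecture. For products, we show that the numerical form of the formula needs a restriction in relative dimensions $2$ and $4$.
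\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Mordell--Weil Theorem, an abelian variety $A$ of dimension $g\geq1$ over a number field $K$ has finitely many torsion points over each finite extension $L$ of $K$. We keep $A$ fixed and ask how fast this number can grow with $[L:K]$. The growth is measured by an invariant due to Ratazzi \cite{Rat}.

\begin{defn}
We put
\[
\gamma(A)=\inf\{x>0 \;:\; |A(L)_{\tors}|\ll [L:K]^x \text{ for all finite } L/K\},
\]
where the implied constant may depend on $A/K$ and $x$.
\end{defn}

Masser \cite{Mas} showed that $\gamma(A)\leq g$. To describe the expected value, fix an embedding $\Kb\subset\CC$ and an isogeny over $\Kb$ between $A$ and $\prod_i A_i^{n_i}$, where the $A_i$ are simple and pairwise non-isogenous and $n_i\geq1$. For a nonempty set $I$ of indices, let $A_I=\prod_{i\in I}A_i$. We write $\MT$ and $\Hg$ for the Mumford--Tate and Hodge groups, so that $\dim\MT=1+\dim\Hg$.

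\begin{conj}[{Hindry--Ratazzi \cite[Conjecture 1.1]{HR12}}]\label{conj}
The invariant $\gamma(A)$ equals
\[
\alpha(A):=\max_{I\neq\emptyset}\frac{2\sum_{i\in I}n_i\dim A_i}{\dim\MT(A_I)}.
\]
\end{conj}

Hindry and Ratazzi proved this for products of elliptic curves \cite{HR10}, and later for products of varieties of type I or II which are fully of Lefschetz type \cite{HR12,HR16}. We recall this terminology. Suppose that $A$ is simple over $\Kb$, let $D=\End^\circ(A)=\End_{\Kb}(A)\otimes\Q$, and let $e$ be the degree of the center $E$ of $D$. Outside type IV of Albert's classification, $E$ is totally real and there are three cases, to each of which we attach two integers $d$ and $\eta$:
\begin{itemize}
\item \textbf{Type I:} $D=E$, with $d=1$ and $\eta=1$;
\item \textbf{Type II:} $D$ is a quaternion algebra split at all real places, with $d=2$ and $\eta=1$;
\item \textbf{Type III:} $D$ is a quaternion algebra split at no real place, with $d=2$ and $\eta=-1$.
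\end{itemize}
The \emph{relative dimension} of $A$ is $h=g/(de)$.

\begin{defn}
The variety $A$ is \emph{fully of Lefschetz type} if it satisfies the Mumford--Tate Conjecture and $\Hg(A)$ is the identity component of the centralizer of $D$ in the symplectic group of a polarization.
\end{defn}

In that case there are spaces $U_\sigma$ of dimension $2h$, indexed by the $e$ embeddings of $E$, such that
\begin{equation}\label{lefschetz}
H_1(A,\Qb)=\bigoplus_\sigma U_\sigma^{\oplus d},\qquad
\Hg(A)_{\Qb}=
\begin{cases}
\prod_\sigma \mathrm{Sp}(U_\sigma)&\text{in types I and II,}\\
\prod_\sigma \mathrm{SO}(U_\sigma)&\text{in type III;}
\end{cases}
\end{equation}
see \cite[\S2]{Mil}. In particular $\dim\Hg(A)=e(2h^2+\eta h)$.

Our purpose is to give a short proof of the main results of Cantoral Farf\'an \cite[Theorems 1.6 and 1.7]{CF}.

\begin{thm}\label{simple}
If $A$ is simple of type III and fully of Lefschetz type, then
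\[
\gamma(A)=\frac{4eh}{1+eh(2h-1)}=\frac{2\dim A}{\dim\MT(A)}.
\]
\end{thm}

\begin{thm}\label{product}
Suppose that every $A_i$ is of type I, II or III and fully of Lefschetz type, with invariants $d_i,e_i,h_i,\eta_i$. Then
\begin{equation}\label{intrinsic}
\gamma(A)=\max_{I\neq\emptyset}\frac{2\sum_{i\in I}n_i\dim A_i}{1+\dim\Hg(A_I)}.
\end{equation}
Suppose moreover that
\begin{itemize}
\item[$(*)$] among the $A_i$ of type III, at most one has $h_i=2$ and at most one has $h_i=4$.
\end{itemize}
Then \eqref{intrinsic} takes the numerical form
\begin{equation}\label{numerical}
\gamma(A)=\max_{I\neq\emptyset}\frac{2\sum_{i\in I}n_id_ie_ih_i}{1+\sum_{i\in I}e_i(2h_i^2+\eta_ih_i)}.
\end{equation}
\end{thm}

\begin{remark}
In \cite{CF}, which we quote from its arXiv version, \eqref{numerical} is stated without $(*)$. It is false in that generality: Proposition \ref{examples} shows that neither half of $(*)$ can be dropped. Formula \eqref{intrinsic} needs no restriction.
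\end{remark}

Both theorems will follow from a more general one. It goes back to a 2017 preprint of Zywina and is proved in his paper with Le Fourn and Lombardo \cite[Theorem 1.1]{LLZ}. We prove it anew, using no result of \cite{CF} or \cite{LLZ}.

\begin{thm}\label{general}
If $A$ satisfies the Mumford--Tate Conjecture, then $\gamma(A)=\alpha(A)$.
\end{thm}

Like the earlier proofs, ours starts from two facts: the $\ell$-adic Galois images are independent, and they have bounded index in $\MT(A)(\Zl)$. The problem is then to bound from below the index of the subgroup of $\MT(A)(\Zl)$ fixing a finite group $H$ of torsion points, uniformly in $\ell$ and $H$.

In \cite{CF} this is done by decomposing the Tate module, computing stabilizers in orthogonal groups, counting their points modulo $\ell^m$ with theorems of Serre and Oesterl\'e, tracking the roots of unity in $K(H)$, and solving an optimization problem. In \cite{LLZ} the explicit computations give way to one inequality between dimensions. The passage from that inequality to finite groups then takes two sections, one for large primes and one for small primes \cite[\S\S4--5]{LLZ}. (That paper also has unconditional results, which we do not consider.) In both proofs the delicate objects are the group schemes fixing a submodule of the Tate module, which form an infinite family and need not be smooth.

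Two observations allow us to do without these schemes over $\Zl$. First, $\exp X-1$ is a unit times $X$ when $X$ is $\ell$-adically small, so $\exp X$ fixes $H$ exactly when $X$ kills $H$. This makes the problem linear at every prime, apart from a routine count over $\Fl$. Second, the linear problem is defined over $\Z$, and the Nullstellensatz provides one integer that controls it for all $\ell$ and all $H$ at once. These are Lemmas \ref{exp} and \ref{lattice}.

The other ideas are borrowed. The dimension inequality, Lemma \ref{slope}, is that of \cite[\S3]{LLZ}; we prove it by the usual Harder--Narasimhan argument. Bases adapted to $H$, point counts over $\Fl$, and the reduction to one prime at a time occur in \cite{HR12,HR16,LLZ}, and the inequality $\gamma(A)\geq\alpha(A)$ is due to Hindry and Ratazzi \cite{HR10}. The $\ell$-adic exponential was used to bound orbits from below, in another problem, by Richard and Yafaev \cite{RY}.

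Section \ref{groups} contains four lemmas on the Mumford--Tate group and its Lie algebra. Section \ref{galois} turns them into estimates for degrees, and Section \ref{main} proves the theorems. The last two sections are complements. Section \ref{point} treats a single torsion point, and Section \ref{products} computes the dimensions needed for \eqref{numerical} and gives the counterexamples.

\section{Group lemmas}\label{groups}

In this section $A$ is arbitrary. Let $\Lambda=H_1(A,\Z)$ and $V=\Lambda\otimes\Q$, so that $A(\Kb)_{\tors}=V/\Lambda$. Let $G=\MT(A)\subset\GL(V)$, let $\fg\subset\End(V)$ be its Lie algebra, and put
\[
\fg_\Z=\fg\cap\End(\Lambda),\qquad \alpha=\alpha(A).
\]
For a subspace $W$ of $V_F$, where $F$ is a field of characteristic zero, and for a finite subgroup $H$ of $V/\Lambda$, define
\begin{align*}
\Ann(W)&=\{X\in\fg_F: XW=0\}, & k(W)&=\dim\fg_F-\dim\Ann(W),\\
\Ann(H)&=\{X\in\fg_\Z: XH=0\}, & \Delta(H)&=(\fg_\Z:\Ann(H)).
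\end{align*}
For $1\leq r\leq 2g$, let $k_r$ be the minimum of $k(W)$ over the subspaces $W\subset V_{\Qb}$ of dimension $r$.

The isotypic components of the Hodge structure $V$ are the spaces $V_i\simeq H_1(A_i^{n_i},\Q)$. Put $V_I=\bigoplus_{i\in I}V_i$. The image of $G$ in $\GL(V_I)$ is isomorphic to $\MT(A_I)$, so
\begin{equation}\label{alpha}
\alpha=\max_{I\neq\emptyset}\frac{\dim V_I}{k(V_I)}.
\end{equation}

\begin{lemma}\label{slope}
We have $k_r\geq r/\alpha$ for every $r$.
\end{lemma}

\begin{proof}
For $W\subset V_{\Qb}$ put $f(W)=\dim W-\alpha k(W)$. We must show that $f\leq0$. From
\[
\Ann(W+W')=\Ann(W)\cap\Ann(W'),\qquad \Ann(W\cap W')\supset\Ann(W)+\Ann(W')
\]
we get $f(W+W')+f(W\cap W')\geq f(W)+f(W')$. The function $f$ takes finitely many values, and by this inequality a sum of two subspaces maximizing $f$ again maximizes $f$. So one maximizer $W_0$ contains all the others.

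The groups $\Gal(\Qb/\Q)$, $G(\Qb)$ and $\End^\circ(A)^\times$ act on $V_{\Qb}$ and normalize $\fg_{\Qb}$. They therefore preserve $f$, and hence $W_0$. Thus $W_0$ is defined over $\Q$ and comes from a sub-Hodge structure of $V$. It is also stable under the algebra $\End^\circ(A)$, which is spanned by its units. Such a sub-Hodge structure is $0$ or some $V_I$, and \eqref{alpha} gives $f(W_0)\leq0$.
\end{proof}

The next lemma carries this inequality over from subspaces to finite groups.

\begin{lemma}\label{lattice}
There is an integer $N\geq1$, depending only on $A$, with the following property. Let $H\simeq\prod_{r=1}^{2g}\Z/a_r\Z$ be a finite subgroup of $V/\Lambda$, where $a_{r+1}\mid a_r$ and $a_{2g+1}=1$. Then
\[
\Delta(H)\;\geq\; N^{-2g}\prod_{r=1}^{2g}(a_r/a_{r+1})^{k_r}\;\geq\; N^{-2g}\,|H|^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
Fix bases of $\Lambda$ and $\fg_\Z$. For a tuple of vectors $v=(v_1,\dots,v_{2g})$, let $M_r(v)$ be the matrix of the map $X\mapsto(Xv_1,\dots,Xv_r)$. Its entries are integral linear forms in the coordinates of $v$. If $v$ is a basis of $V_{\Qb}$, its rank is at least $k_r$. In other words, $\det(v)$ vanishes at every common zero of the minors of size $k_r$ of $M_r(v)$. By the Nullstellensatz, after clearing denominators, there are integers $N,j\geq1$ such that, for each $r$, the polynomial $N\det(v)^j$ lies in the ideal of $\Z[v]$ generated by these minors.

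Now let $v$ be any basis of $\Lambda$. Then $\det(v)=\pm1$, so the greatest common divisor of the minors divides $N$. This divisor is the product of the first $k_r$ diagonal entries in the Smith normal form of $M_r(v)$. Consequently, for every integer $b\geq1$,
\begin{equation}\label{smith}
\bigl(\fg_\Z:\{X\in\fg_\Z: Xv_1,\dots,Xv_r\in b\Lambda\}\bigr)\geq b^{k_r}/N.
\end{equation}

Choose the basis $v$ so that $H$ is generated by the classes of the $v_i/a_i$. Then $\Ann(H)$ consists of the $X$ with $Xv_i\in a_i\Lambda$ for all $i$. The lattices $\fa_r=\Ann(H)+a_r\fg_\Z$ form a chain
\[
\Ann(H)=\fa_1\subset\fa_2\subset\dots\subset\fa_{2g+1}=\fg_\Z,
\]
and $\fa_r$ sends $v_1,\dots,v_r$ into $a_r\Lambda$. So the kernel of the map $\fg_\Z\to\fa_{r+1}/\fa_r$, $X\mapsto a_{r+1}X$, sends these vectors into $(a_r/a_{r+1})\Lambda$. By \eqref{smith},
\[
(\fa_{r+1}:\fa_r)\geq(a_r/a_{r+1})^{k_r}/N.
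\]
Multiplying over $r$ gives the first inequality. The second follows from Lemma \ref{slope}, because $\prod_r(a_r/a_{r+1})^r=|H|$.
\end{proof}

We turn to the group. Let $\ell$ be a prime, and put $q=\ell$ if $\ell$ is odd and $q=4$ if $\ell=2$. Write
\[
\Lambda_\ell=\Lambda\otimes\Zl,\qquad M=\End(\Lambda_\ell),\qquad \Gamma=G(\Ql)\cap M^\times,\qquad \Gamma(q)=\Gamma\cap(1+qM).
\]
These groups act on $A[\ell^\infty]=V_{\Ql}/\Lambda_\ell$. A subscript $H$ denotes the subgroup fixing $H$ pointwise.

\begin{lemma}\label{exp}
For every prime $\ell$ and every finite subgroup $H\subset A[\ell^\infty]$,
\[
(\Gamma(q):\Gamma(q)_H)=\Delta(qH).
\]
\end{lemma}

\begin{proof}
For $j\geq2$ the numbers $q^{j-1}/j!$ lie in $\ell\Zl$, and they tend to $0$. It follows that $\exp\colon qM\to1+qM$ is an isometry, with inverse $\log$, and that
\begin{equation}\label{unit}
\exp X-1=uX,\qquad u=\sum_{j\geq1}\frac{X^{j-1}}{j!}\in1+\ell M\subset M^\times.
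\end{equation}

We claim that $X\in qM$ lies in $\fg_{\Ql}$ if and only if $\exp X\in G(\Ql)$. For a polynomial $P$ vanishing on $G$, consider the power series $P(\exp zX)$, which converges for $z\in\Zl$. If $X\in\fg_{\Ql}$, its Taylor coefficients vanish, because the invariant derivation defined by $X$ preserves the ideal of $G$. Conversely, if $\exp X\in G(\Ql)$, the series vanishes on $\Z$, hence on $\Zl$, and its derivative at $0$ shows that $X$ is tangent to $G$. This proves the claim.

Choose $m\geq2$ with $\ell^mH=0$. By the claim, $\exp$ induces a bijection between the images of $q\fg_\Z$ and of $\Gamma(q)$ in $M/\ell^mM$. By \eqref{unit}, it matches the subgroup killing $H$ in the first of these finite groups with the subgroup fixing $H$ in the second. The two subgroups therefore have the same index, and the first has index $\Delta(qH)$.
\end{proof}

Since $\Gamma(q)$ acts trivially on $A[q]$, subgroups of $A[q]$ need their own estimate.

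\begin{lemma}\label{first}
There is $c_0>0$, depending only on $A$, such that $(\Gamma:\Gamma_H)\geq c_0\Delta(H)$ for every prime $\ell$ and every subgroup $H\subset A[q]$.
\end{lemma}

\begin{proof}
Each prime contributes finitely many $H$, so we may assume that $\ell$ is large. Let $t=\dim G$ and let $\mathcal G$ be the Zariski closure of $G$ in $\GL(\Lambda)$. For large $\ell$, the scheme $\mathcal G_{\Zl}$ is smooth, and its special fiber is connected with Lie algebra $\fg_\Z/\ell\fg_\Z$. By Hensel's Lemma, $\Gamma$ surjects onto $\mathcal G(\Fl)$.

View $H$ as a subspace of $\Lambda/\ell\Lambda$ and write $\Delta(H)=\ell^k$. Let $S\subset\mathcal G_{\Fl}$ be the subgroup defined by the linear equations $xv=v$ for $v\in H$. Its tangent space at $1$ has dimension $t-k$, so $\dim S\leq t-k$. By B\'ezout's inequality \cite[Example 8.3.1]{Ful}, $S$ has at most $b$ components, where $b$ is the product of the degrees of a fixed set of equations for $\mathcal G$. A connected linear algebraic group of dimension $s$ over $\Fl$ has between $(\ell-1)^s$ and $(\ell+1)^s$ rational points \cite[Lemma 3.5]{Nor}. Hence
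\[
(\Gamma:\Gamma_H)=\frac{|\mathcal G(\Fl)|}{|S(\Fl)|}\geq\frac{(\ell-1)^t}{b(\ell+1)^{t-k}}\geq\frac{\ell^k}{2^tb}.\qedhere
\]
\end{proof}

\section{Galois representations}\label{galois}

The Tate module of $A$ is $\Lambda_\ell$; let $\rho_\ell\colon\Gal(\Kb/K)\to\GL(\Lambda_\ell)$ be the Galois action on it. The Mumford--Tate Conjecture asserts that $G_{\Ql}$ is the identity component of the Zariski closure of the image of $\rho_\ell$. We assume it throughout this section. Here are the two arithmetic facts mentioned in the introduction.

\begin{thm}\label{input}
After replacing $K$ by a finite extension, the following statements hold.
\begin{enumerate}
\item The image of $\rho_\ell$ is a subgroup of $\Gamma$ whose index is bounded by a constant $C$ independent of $\ell$.
\item The image of $\prod_\ell\rho_\ell$ is the product of the images of the $\rho_\ell$.
\end{enumerate}
\end{thm}

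Statement (1) is \cite[Theorem A(i)]{CM}; see also \cite{Win} and \cite[\S10]{HR16}. It survives any further finite extension. Statement (2) is Serre's independence theorem \cite[Th\'eor\`eme 1 and \S3.1]{Ser}. A finite extension of $K$ does not change $\gamma(A)$, so we assume from now on that both statements hold over $K$.

\begin{prop}\label{degrees}
\leavevmode
\begin{enumerate}
\item For every prime $\ell$ and every finite subgroup $H\subset A[\ell^\infty]$,
\[
[K(H):K]\geq c_0C^{-1}\,\Delta(H[q])\,\Delta(qH).
\]
\item Let $W$ be a subspace of $V_{\Ql}$, and let $H_m\simeq(\Z/\ell^m\Z)^{\dim W}$ be the image of $W\cap\ell^{-m}\Lambda_\ell$ in $A[\ell^\infty]$. Then
\[
[K(H_m):K]\leq(\Gamma:\Gamma(q))\,\ell^{mk(W)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{input}(1), the degree $[K(H):K]$ lies between $C^{-1}(\Gamma:\Gamma_H)$ and $(\Gamma:\Gamma_H)$. Since $\Gamma(q)\subset\Gamma_{H[q]}$, we have
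\[
(\Gamma:\Gamma_H)=(\Gamma:\Gamma_{H[q]})\,(\Gamma_{H[q]}:\Gamma_H)\geq(\Gamma:\Gamma_{H[q]})\,(\Gamma(q):\Gamma(q)_H),
\]
and Lemmas \ref{first} and \ref{exp} give (1).

Lemma \ref{exp} also gives $(\Gamma:\Gamma_H)\leq(\Gamma:\Gamma(q))\,\Delta(qH)$. The restrictions to $W$ of the elements of $\fg_\Z\otimes\Zl$ form a free $\Zl$-module of rank $k(W)$, and $\ell^m$ kills $qH_m$. Thus $\Delta(qH_m)\leq\ell^{mk(W)}$, which gives (2).
\end{proof}

\section{Main results and proofs}\label{main}

\begin{proof}[Proof of Theorem \ref{general}]
Let $L/K$ be finite, let $H=A(L)_{\tors}$, and let $H_\ell$ be the $\ell$-primary part of $H$. We have $|H_\ell|=|H_\ell[q]|\cdot|qH_\ell|$. By Proposition \ref{degrees}(1) and Lemma \ref{lattice}, there is a constant $0<c\leq1$, independent of $\ell$ and $L$, such that
\[
[K(H_\ell):K]\geq c\,|H_\ell|^{1/\alpha}.
\]
Let $x>\alpha$, and let $\nu$ be the number of primes with $c\,\ell^{1/\alpha-1/x}<1$, which is finite. By Theorem \ref{input}(2),
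\[
[L:K]\geq[K(H):K]=\prod_{\ell:\,H_\ell\neq0}[K(H_\ell):K]\geq c^{\nu}|H|^{1/x}.
\]
Hence $\gamma(A)\leq\alpha$.

Conversely, fix $\ell$ and $I$, and apply Proposition \ref{degrees}(2) to $W=V_I\otimes\Ql$. The field $K(H_m)$ has degree $O(\ell^{mk(V_I)})$, and $A$ has at least $\ell^{m\dim V_I}$ torsion points over it. Letting $m\to\infty$ gives $\gamma(A)\geq\dim V_I/k(V_I)$. By \eqref{alpha}, $\gamma(A)\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Theorem \ref{general} gives $\gamma(A)=2\dim A/\dim\MT(A)$. Here $\dim A=2eh$, and $\dim\MT(A)=1+eh(2h-1)$ by \eqref{lefschetz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
The Mumford--Tate Conjecture is invariant under isogeny and finite extension of $K$. By the main theorem of Commelin \cite{Com}, if it holds for two abelian varieties over a number field, then it holds for their product. So it holds for $A$, and Theorem \ref{general} gives \eqref{intrinsic}. Under $(*)$, Proposition \ref{split} below shows that $\dim\Hg(A_I)=\sum_{i\in I}e_i(2h_i^2+\eta_ih_i)$, which gives \eqref{numerical}.
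\end{proof}

\begin{remark}
Commelin's theorem serves only to check the hypothesis of Theorem \ref{general}. At the same point \cite{CF} invokes the more elementary \cite[Theorem 4.1]{Lom16}. That result suffices here too when no factor of type III has relative dimension $2$ or $4$.
\end{remark}

\section{Degree of the extension generated by a torsion point}\label{point}

The same lemmas give the best exponent for a single point. Its value can also be read off from the theorem of \cite{LLZ} on the order of a torsion point.

\begin{thm}
Let $A$ be simple of type III and fully of Lefschetz type. There is $c>0$ such that every point $P\in A(\Kb)$ of finite order $m$ satisfies
\[
[K(P):K]\geq c^{\omega(m)}m^{2h-1},
\]
where $\omega(m)$ counts the primes dividing $m$. The exponent $2h-1$ cannot be increased.
\end{thm}

\begin{proof}
For $0\neq u\in U_\sigma$ we have $\mathfrak{so}(U_\sigma)u=u^\perp$. Projecting a nonzero vector to a suitable summand of \eqref{lefschetz}, we find $k_1\geq2h-1$. By Lemma \ref{lattice}, $\Delta(H)\geq N^{-2g}|H|^{2h-1}$ for every cyclic $H$. Proposition \ref{degrees}(1) and Theorem \ref{input}(2) now give the inequality.

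If $u\in U_\sigma$ is nonzero and isotropic, then $\fg_{\Qb}u=\Qb u+u^\perp=u^\perp$ has dimension $2h-1$. The vector $u$ is defined over a number field, which embeds in $\Ql$ for some $\ell$. Proposition \ref{degrees}(2), applied to $W=\Ql u$, yields points of order $\ell^j$ and degree $O(\ell^{j(2h-1)})$ for all $j$.
\end{proof}

In particular, the exponent $2h$ in \cite[Theorem 1.8]{CF} should read $2h-1$.

\section{Results concerning the Hodge group of a product}\label{products}

This section does not involve torsion, except to evaluate \eqref{intrinsic} in two examples. The first statement is a Goursat argument of a familiar kind; compare \cite[Theorem 4.1]{Lom16}.

\begin{prop}\label{split}
Under the hypotheses of Theorem \ref{product}, including $(*)$, we have $\Hg(A_I)=\prod_{i\in I}\Hg(A_i)$.
\end{prop}

\begin{proof}
As there is no factor of type IV, the Lie algebra $\fh$ of $\Hg(A_I)$ is semisimple. It surjects onto the Lie algebra of each $\Hg(A_i)$; in particular $h_i\geq2$ in type III. It suffices to show that no $\Q$-simple ideal $\fs$ of $\fh$ acts nontrivially on both $H_1(A_i,\Q)$ and $H_1(A_j,\Q)$ with $i\neq j$. Suppose that one does. It then acts faithfully on both.

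Call the spaces $U_\sigma\otimes\CC$ of \eqref{lefschetz} the \emph{constituents} of a factor. On each of them $\fh_\CC$ acts through a single simple ideal, unless the factor is of type III and relative dimension $2$. We call such a factor \emph{special}. By $(*)$ we may assume that $A_j$ is not special.

Suppose that $A_i$ is not special either. A simple ideal $\ft$ of $\fs_\CC$ acts nontrivially on constituents $U$ of $A_i$ and $U'$ of $A_j$, so $\fh_\CC$ acts on both through $\ft$. The algebras $\mathfrak{sp}_{2h}$ for $h\geq1$ and $\mathfrak{so}_{2h}$ for $h\geq3$ are pairwise non-isomorphic. Their automorphisms preserve the class of the standard representation, except for $\mathfrak{so}_8$, which $(*)$ excludes here. Thus $U\simeq U'$. This forces $\Hom(A_i,A_j)\neq0$, a contradiction.

Suppose that $A_i$ is special, and let $J\in\fh_\R$ be the complex structure. Each simple ideal of $\fs_\CC$ is the only one acting on some constituent of $A_j$. As $J$ is invertible, it has a nonzero component in each such ideal. A constituent of $A_i$ has the form $\CC^2\otimes\CC^2$, under two ideals $\ft_1,\ft_2\simeq\mathfrak{sl}_2$. The eigenvalues $\pm a\pm b$ of $J$ on it all have square $-1$, so $ab=0$. Since $J$ is semisimple, its component in one of the two ideals, say $\ft_2$, is zero. Hence $\ft_2\not\subset\fs_\CC$. On the other hand, $\fs$ has no nonzero invariants in the irreducible $\fh$-module $H_1(A_i,\Q)$, so $\ft_1\subset\fs_\CC$.

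This holds for every constituent, so $J$ acts on $H_1(A_i,\R)$ through its component in $\fs_\R$. By the minimality of the Hodge group, the image of $\fs$ is the whole Lie algebra of $\Hg(A_i)$. This is impossible, because $\ft_2$ acts nontrivially.
\end{proof}

\begin{prop}\label{examples}
For $(e,h)=(1,4)$ and for $(e,h)=(2,2)$, there are non-isogenous simple abelian varieties $A_1,A_2$ of dimension $8$ over a number field, both of type III with these invariants and fully of Lefschetz type, such that
\[
\dim\Hg(A_1\times A_2)=\dim\Hg(A_1)=\dim\Hg(A_2).
\]
In the two cases $\gamma(A_1\times A_2)$ equals $32/29$ and $32/13$, whereas the right side of \eqref{numerical} equals $32/57$ and $32/25$.
\end{prop}

The first pair is known: it consists of the two simple factors of a Kuga--Satake variety, which appear in \cite{GV} and \cite{Lom21}.

\begin{proof}
In each case we give an almost $\Q$-simple group $S$, a homomorphism $u\colon\mathrm U(1)\to S_\R$, and two Galois orbits of irreducible representations of $S_{\Qb}$.

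For $(e,h)=(1,4)$, let $S$ be the spin group of $x_1^2+\dots+x_6^2-x_7^2-x_8^2$, of dimension $28$. Let $u$ be the inclusion of the spin group of the negative plane. The discriminant is a square, so each half-spin representation is a Galois orbit by itself.

For $(e,h)=(2,2)$, let $F\subset\R$ be a biquadratic field with Galois group $\{1,\sigma,\tau,\sigma\tau\}$. Let $B$ be the quaternion algebra over $F$ ramified exactly at the real places $\sigma$ and $\tau$, and let $S=\mathrm{Res}_{F/\Q}\mathrm{SL}_1(B)$, of dimension $12$. Let $u$ be the inclusion of $\mathrm{SO}(2)$ in both factors $\mathrm{SL}_2(\R)$, and trivial in the compact factors. Writing $W_1,W_\sigma,W_\tau,W_{\sigma\tau}$ for the standard representations of the four factors, take the orbits
\[
\{W_1\otimes W_\sigma,\ W_{\sigma\tau}\otimes W_\tau\}\qquad\text{and}\qquad\{W_1\otimes W_\tau,\ W_{\sigma\tau}\otimes W_\sigma\}.
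\]

In both cases the orbits define two non-isomorphic irreducible representations of $S$ over $\Q$, on which $u$ has weights $\pm1$. Conjugation by $u(\sqrt{-1})$ is a Cartan involution. The two representations are therefore polarizable Hodge structures \cite[\S1.1]{Del}, and come from complex abelian varieties $A_1,A_2$. The group $S$ has countably many $\Q$-subgroups, and no proper one contains all the $S(\R)$-conjugates of $u$. After conjugating $u$, we may thus assume that it factors through no proper $\Q$-subgroup.

The Hodge groups of $A_1$, $A_2$ and $A_1\times A_2$ are then images of $S$ with finite kernel, and $A_1,A_2$ are simple and non-isogenous. Each orbit consists of $e$ orthogonal representations of dimension $2h$, so both varieties are of type III with invariants $(e,h)$. Since $\dim S=e(2h^2-h)$, their Hodge groups are as in \eqref{lefschetz}. By Noot \cite[Theorem 1.7]{Noo}, the Mumford--Tate group of any complex abelian variety, with its representation on $H_1$, also occurs for an abelian variety over a number field that satisfies the Mumford--Tate Conjecture. Applying this to $A_1\times A_2$ gives the required varieties. The values of $\gamma$ follow from \eqref{intrinsic}.
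\end{proof}

\begin{thebibliography}{Lom21}

\bibitem[CM]{CM} A. Cadoret and B. Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1508.06426.

\bibitem[CF]{CF} V. Cantoral Farf\'an, \emph{Torsion for abelian varieties of type III}, arXiv:1711.04813.

\bibitem[Com]{Com} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. \textbf{6} (2019); arXiv:1804.06840.

\bibitem[Del]{Del} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 247--289.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GV]{GV} B. van Geemen and A. Verra, \emph{Quaternionic Pryms and Hodge classes}, Topology \textbf{42} (2003); arXiv:math/0103111.

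\bibitem[HR10]{HR10} M. Hindry and N. Ratazzi, \emph{Torsion dans un produit de courbes elliptiques}, J. Ramanujan Math. Soc. \textbf{25} (2010).

\bibitem[HR12]{HR12} M. Hindry and N. Ratazzi, \emph{Points de torsion sur les vari\'et\'es ab\'eliennes de type GSp}, J. Inst. Math. Jussieu \textbf{11} (2012), 27--65.

\bibitem[HR16]{HR16} M. Hindry and N. Ratazzi, \emph{Torsion pour les vari\'et\'es ab\'eliennes de type I et II}, Algebra Number Theory \textbf{10} (2016); arXiv:1505.05620.

\bibitem[LLZ]{LLZ} S. Le Fourn, D. Lombardo and D. Zywina, \emph{Torsion bounds for a fixed abelian variety and varying number field}, arXiv:2208.02345.

\bibitem[Lom16]{Lom16} D. Lombardo, \emph{On the $\ell$-adic Galois representations attached to nonsimple abelian varieties}, Ann. Inst. Fourier \textbf{66} (2016); arXiv:1402.1478.

\bibitem[Lom21]{Lom21} D. Lombardo, \emph{Non-isogenous abelian varieties sharing the same division fields}, arXiv:2108.04270.

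\bibitem[Mas]{Mas} D. Masser, letter to D. Bertrand, November 1986.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Lefschetz classes on abelian varieties}, Duke Math. J. \textbf{96} (1999), 639--675.

\bibitem[Noo]{Noo} R. Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

\bibitem[Nor]{Nor} M. V. Nori, \emph{On subgroups of $\GL_n(\mathbb F_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[Rat]{Rat} N. Ratazzi, \emph{Borne sur la torsion dans les vari\'et\'es ab\'eliennes de type CM}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007); arXiv:math/0502185.

\bibitem[RY]{RY} R. Richard and A. Yafaev, \emph{Height functions on Hecke orbits and the generalised Andr\'e--Pink--Zannier conjecture}, Compos. Math. \textbf{160} (2024).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

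\bibitem[Win]{Win} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}

\end{document}
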